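\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{pro}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Mean curvature flow with non-differentiable transport]{Existence of mean curvature flow with a non-differentiable transport term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove the time-global existence of hypersurfaces which move, in the sense of Brakke, by mean curvature plus a given vector field, under a condition on the size of the field alone. The condition holds for all bounded measurable fields and for the Sobolev fields of Takasao and Tonegawa, and its range of exponents is optimal. The field acts on the hypersurface in the sense of Filippov, and through its normal trace if its divergence is locally integrable. In particular, on the torus, a flow exists for all divergence-free fields in $L^q_tL^p_x$ if and only if $p=\infty$ and $q\geq2$. The main step is to show that Brakke's inequality survives weak convergence of the forcing term.
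\end{abstract}
\maketitle

\section{Introduction}
Let $u$ be a time-dependent vector field on $\R^n$. We study families $\{M_t\}_{t\geq0}$ of hypersurfaces with normal velocity
\begin{equation}\label{mcf}
v=h+(u\cdot\nu)\nu ,
\end{equation}
where $h$ is the mean curvature vector and $\nu$ is a unit normal. This is a basic model for an interface with surface tension carried by a fluid. Takasao and Tonegawa \cite{TT} asked how little regularity of $u$ suffices for existence. They constructed a time-global solution in the sense of Brakke \cite{Br}, starting from any bounded $C^1$ domain, when
\begin{equation}\label{TTc}
u\in L^q_{loc}([0,\infty);W^{1,p}),\qquad 2<q<\infty,\qquad \frac np+\frac2q<2,\qquad \frac43\leq p<\infty .
\end{equation}

In this paper we remove the gradient of $u$ from the hypothesis. Let $[u]_s$ denote, roughly, the largest local $L^s$ norm of $u$ on hypersurfaces with bounded density ratios (Definition \ref{norm}); thus $[u]_\infty=\|u\|_{L^\infty}$. We assume only that, for all $T$,
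\begin{equation}\label{size}
\int_0^T[u(\cdot,t)]_s^q\,dt<\infty,
\end{equation}
where
\begin{equation}\label{range}
2\leq s\leq\infty,\qquad 2\leq q<\infty,\qquad \frac{n-1}s+\frac2q\leq1 .
\end{equation}
This condition depends on $|u|$ alone. It holds for every field in $L^2_tL^\infty_x$, and for every measurable field dominated by a function as in \eqref{TTc}, even with $\frac np+\frac2q=2$. We obtain a global solution from every set of finite volume and perimeter. Since $u$ need not have a trace, it acts on $M_t$ in the sense of Filippov \cite{Fi}. If $\dv u$ is locally integrable, then $u\cdot\nu$ is exactly the normal trace of $u$, also where $M_t$ has higher multiplicity.

The range \eqref{range} is optimal among exponents with $q<\infty$. It is also impossible to replace $[u]_s$ by a Lebesgue norm with finite exponent. For divergence-free fields one might hope that the Ladyzhenskaya--Prodi--Serrin condition suffices, but we give such a field which lies in $L^\infty_tL^p_x$ for all $p<\infty$ and admits no solution.

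Our approach is to mollify $u$ and to use \cite{TT} for the smooth fields $u_j$. The main difficulty is the term $h_j\cdot u_j$ in Brakke's inequality. For Sobolev or continuous $u$ the traces of $u_j$ converge strongly. Here both factors converge only weakly, and the usual lower semicontinuity argument fails. We first pass to the limit in a cruder inequality, which shows that $\partial_t\mu+\dv(v\mu)$ is a measure with non-positive singular part, where $\mu$ is the space-time surface measure. We then prove that, for integral varifolds, the absolutely continuous part of this measure is always $-h\cdot v\,\mu$. This restores Brakke's inequality with its exact form. The proof rests on the quadratic height decay due to Sch\"atzle \cite{Sc} and Menne \cite{Me2}.

The theorem of \cite{TT} extended that of Liu, Sato and Tonegawa \cite{LST} for $n=2,3$, and it is remarked in \cite{TT} that H\"older continuous fields can be treated as well. Takasao \cite{Ta} added a scalar forcing term in a Sobolev space. Liu and Tonegawa \cite{LT} constructed multi-phase flows in the plane for the critical class $L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$, and Tashiro \cite{Ts} proved the area change formula for them. Our Section \ref{strace} develops their idea of absorbing the trace of $u$ into $\int|h|^2$. Kr\"amer, Laux and Takasao \cite{KLT} obtain generic existence for gradient fields with a semiconcave potential. Closest to us in the roughness allowed are Mugnai and R\"oger \cite{MR2}, who pass to the limit in perturbed Allen--Cahn equations for $n=2,3$ with weakly convergent forcing. Their limits are $L^2$-flows, a notion which does not include Brakke's inequality. We are not aware of a published existence theorem for Brakke flows which covers general bounded divergence-free fields.

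Section \ref{sprel} contains the definitions and main results. Section \ref{strace} proves a trace inequality, and Section \ref{srate} the formula for the rate of change of area. Sections \ref{slimit} and \ref{snormal} treat limits of flows and of normal traces. The existence and regularity theorems are proved in Section \ref{sproof}, the counterexamples are in Section \ref{sopt}, and Section \ref{sfinal} lists what remains open.

\section{Preliminaries and Main results}\label{sprel}
\subsection{Basic notation}
Let $n\geq2$ and $k:=n-1$. The domain $\Omega$ is $\R^n$ or the unit torus $\mathbb T^n$, and objects on $\mathbb T^n$ are identified with their periodic extensions. We write $B_r(x)$ for an open ball, $B_r:=B_r(0)$ and $P:=\{x_n=0\}$. For a set $E$ of finite perimeter, $\|\nabla\chi_E\|$ is its perimeter measure and $\partial^*E$ its reduced boundary. Measures converge in duality with $C_c$.

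\subsection{Varifolds}
We follow \cite{Al,Si}. A $k$-varifold $V$ has weight $\|V\|$ and first variation $\delta V(g)=\int\nabla g\cdot S\,dV(x,S)$. It has generalized mean curvature $h$ if $\delta V(g)=-\int h\cdot g\,d\|V\|$. For rectifiable $V$ we write $S=I-\nu\otimes\nu$ and $g^\perp=(g\cdot\nu)\nu$. The unit density varifold of a hypersurface $M$ is $|M|$. We use the following known facts.

(V1) Integral varifolds with locally uniformly bounded mass and first variation subconverge to an integral varifold \cite[6.4]{Al}. The generalized mean curvature of an integral varifold satisfies $h=h^\perp$ \cite[5.8]{Br}.

(V2) If $V$ is integral with $h\in L^2_{loc}(\|V\|)$, then for $\|V\|$ a.e.\ $x$,
\[
\int_{B_r(x)}|(y-x)\cdot\nu(x)|^2\,d\|V\|(y)=O(r^{k+4})\quad\text{as }r\downarrow0 .
\]
This is \cite[Theorem 3.1]{Sc} combined with the $C^2$ rectifiability proved in \cite{Me2}.

(V3) Suppose that integral varifolds $V_i$ converge in $\R^n$ to $\theta|P|$, $\theta\in\mathbb N$, and $\|\delta V_i\|\to0$. Then there are graphs $G_{i,1},\dots,G_{i,\theta}$ of $1$-Lipschitz functions on $P\cap B_1$, tending uniformly to $0$, such that the total variation of $V_i-\sum_l|G_{i,l}|$ over $B_1$ tends to $0$. This is the qualitative form of the Lipschitz approximation of Almgren and Brakke; see \cite[5.4]{Br} and \cite{Me1}.

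(V4) Suppose that integral varifolds $V_i$ converge to $V$ with locally uniformly bounded first variation, and $\chi_{E_i}\to\chi_E$ in $L^1_{loc}$. If the density of $V_i$ is odd exactly on $\partial^*E_i$, up to $\HH^k$ null sets, then the same holds for $V$ and $E$ \cite[Theorem 3.3]{Wh}.

(V5) Let $V_i\to V$, all rectifiable, and let $\int|g_i|^2d\|V_i\|$ be bounded. Along a subsequence $g_i\|V_i\|\to g\|V\|$, with $\int|g|^2d\|V\|\leq\liminf\int|g_i|^2d\|V_i\|$ \cite{Hu}. Moreover $g_i^\perp\|V_i\|\to g^\perp\|V\|$. Indeed, a continuous matrix field which is close to $\nu\otimes\nu$ in $L^2_{loc}(\|V\|)$ is also close to it in $L^2_{loc}(\|V_i\|)$ for large $i$. The same holds in space-time when $V^i_t\,dt\to V_t\,dt$.

\subsection{Weak formulation of velocity}
For a family $\{V_t\}$ of $k$-varifolds we write $\mu_t:=\|V_t\|$ and $d\mu:=d\mu_t\,dt$.

\begin{definition}\label{bf}
A family $\{V_t\}_{t\geq0}$ is a \emph{Brakke flow with forcing} $w$, a Borel vector field, if the following hold.
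\begin{itemize}
\item[(a)] For a.e.\ $t$, $V_t$ is integral and has generalized mean curvature $h$.
\item[(b)] $\mathcal E(T):=\sup_{t\leq T}\mu_t(\Omega)+\int_0^T\!\int_\Omega(|h|^2+|w|^2)\,d\mu<\infty$ for all $T$.
\item[(c)] With $v:=h+w^\perp$, for $0\leq t_1<t_2$ and $0\leq\phi\in C^1_c(\Omega\times[0,\infty))$,
\begin{equation}\label{brakke}
\mu_t(\phi)\Big|_{t=t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int_\Omega(\nabla\phi-\phi h)\cdot v+\partial_t\phi\,d\mu .
\end{equation}
\end{itemize}
\end{definition}

\begin{definition}\label{norm}
Let $\M$ be the set of Radon measures $\lambda$ on $\R^n$ which are concentrated on some ball of radius $1$ and satisfy $\lambda(B_r(x))\leq r^k$ for all $x$ and $r$. For measurable $f$ and $1\leq s\leq\infty$, set
\[
[f]_s:=\sup\{\|f\|_{L^s(\lambda)}:\lambda\in\M,\ \lambda\ll\mathcal L^n\}.
\]
\end{definition}

This norm is non-decreasing in $s$ and controls the $L^s$ norm on unit balls. It is translation invariant, so mollification does not increase it. By Fatou's lemma it is lower semicontinuous on $L^1_{loc}$, which makes the integrand in \eqref{size} measurable. If $f$ is continuous, mollifying $\lambda$ shows that $\|f\|_{L^s(\lambda)}\leq[f]_s$ for \emph{all} $\lambda\in\M$.

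Fix a time and suppose that $[u]_2<\infty$ and $\dv u\in L^1_{loc}$. Let $D$ be a bounded open set with $C^1$ boundary and outer normal $\nu_D$. The mollifications of $u$ are bounded in $L^2(\partial D)$, so there is a unique ${\rm Tr}_Du\in L^2(\partial D)$ with
\begin{equation}\label{gauss}
\int_{\partial D}\phi\,{\rm Tr}_Du\,d\HH^k=\int_Du\cdot\nabla\phi+\phi\dv u\,dx\qquad(\phi\in C^1_c).
\end{equation}
A normal field $g$ on a rectifiable varifold $V$ is the \emph{normal trace} of $u$ on $V$ if, for every such $D$, we have $g\cdot\nu_D={\rm Tr}_Du$ at $\|V\|$ a.e.\ point of $\partial D$. It is unique, since countably many such boundaries cover $\|V\|$ almost everything. For bounded $u$ this is the trace of \cite{An,ACM}. For Sobolev $u$ it is the normal component of the usual trace.

\begin{definition}\label{gs}
A \emph{generalized solution} of \eqref{mcf} starting from $\Omega_0$ is a triple $(\{V_t\},w,\varphi)$ with the following properties.
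\begin{itemize}
\item[(a)] $\{V_t\}$ is a Brakke flow with forcing $w$, and $\mu_0=\|\nabla\chi_{\Omega_0}\|$.
\item[(b)] $\varphi\in C([0,\infty);L^1(\Omega))$ takes values in $\{0,1\}$, $\varphi(\cdot,0)=\chi_{\Omega_0}$, and $\|\nabla\varphi(\cdot,t)\|\leq\mu_t$ for all $t$.
\item[(c)] For each $\xi\in\R^n$ and $\mu$ a.e.\ $(x,t)$,
\[
\xi\cdot w(x,t)\leq\operatorname*{ess\,lim\,sup}_{y\to x}\,\xi\cdot u(y,t).
\]
\item[(d)] If $\dv u(\cdot,t)\in L^1_{loc}(\Omega)$ for a.e.\ $t$, then $w^\perp(\cdot,t)$ is the normal trace of $u(\cdot,t)$ on $V_t$ for a.e.\ $t$.
\end{itemize}
\end{definition}

As in \cite{TT}, the function $\varphi$ prevents the flow from vanishing at will. Where $u(\cdot,t)$ is locally bounded, (c) says that $w$ belongs to the Filippov set of $u$. Where $u(\cdot,t)$ is continuous, it says that $w=u$.

\subsection{Main results}
\begin{thm}\label{main}
Let $u$ be a measurable vector field on $\Omega\times[0,\infty)$ which satisfies \eqref{size} for all $T$, with $s,q$ as in \eqref{range}. Let $\Omega_0\subset\Omega$ have finite volume and perimeter. Then there is a generalized solution of \eqref{mcf} starting from $\Omega_0$ with the following properties.
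\begin{itemize}
\item[(1)] For all $t$, with $C=C(n,s,q)$,
\[
\mu_t(\Omega)+\frac14\int_0^t\!\!\int_\Omega|h|^2d\mu\leq\mu_0(\Omega)\exp\Big(C\int_0^t1+[u(\cdot,\tau)]_s^q\,d\tau\Big).
\]
\item[(2)] $\varphi\in BV_{loc}(\Omega\times[0,\infty))\cap C^{1/2}_{loc}([0,\infty);L^1(\Omega))$ and $\partial_t\varphi+v\cdot\nabla\varphi=0$. For a.e.\ $t$, the density of $V_t$ is odd exactly on $\partial^*\{\varphi(\cdot,t)=1\}$, up to an $\HH^k$ null set.
\end{itemize}
Suppose in addition that $\Omega_0$ is bounded and open with $C^1$ boundary, and that $s=\infty$ or $\frac ks+\frac2q<1$. Then also:
\begin{itemize}
\item[(3)] For each $T$ there is $C_T$ such that $\mu_t(B_r(x))\leq C_Tr^k$ for all $x$, $r\leq1$ and $t\leq T$, and $\sup_x\|w(\cdot,t)\|_{L^s(\mu_t\lfloor B_1(x))}\leq C_T[u(\cdot,t)]_s$ for a.e.\ $t\leq T$.
\item[(4)] There is $T_1>0$ such that $V_t$ has unit density and $\mu_t=\|\nabla\varphi(\cdot,t)\|$ for a.e.\ $t<T_1$.
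\end{itemize}
\end{thm}

The Meyers--Ziemer inequality (\cite{MZ}, see \cite[Section 2.3]{TT}) gives $[u]_s\leq C\|u\|_{W^{1,p}}$, with $s=\frac{pk}{n-p}$ if $p<n$ and with any finite $s$ if $p\geq n$. In the first case $\frac ks=\frac np-1$. So \eqref{TTc} implies \eqref{size} and \eqref{range} with $\frac ks+\frac2q<1$, and Theorem \ref{main} contains the existence theorem of \cite{TT}. For $n=2$ the same inequality gives $[u]_2^2\leq C\|u\|_{L^2}\|u\|_{W^{1,2}}$, so the fields of \cite{LT} are covered by $(s,q)=(2,4)$.

The regularity conclusions of \cite{TT} also persist.

\begin{thm}\label{reg}
Suppose that $\Omega_0$ is bounded and open with $C^1$ boundary, and that $\frac ks+\frac2q<1$. Let $\varsigma=1-\frac ks-\frac2q$ if $s<\infty$, and let $0<\varsigma<1-\frac2q$ if $s=\infty$.
\begin{itemize}
\item[(1)] In any open space-time cylinder where $V_t$ has unit density for a.e.\ $t$, the support of $\mu_t$ is a $C^{1,\varsigma}$ hypersurface outside a closed $\HH^k$ null set, for a.e.\ $t$.
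\item[(2)] For all small $t>0$ the support of $\mu_t$ is a $C^{1,\varsigma}$ hypersurface, and it converges to $\partial\Omega_0$ in $C^1$ as $t\downarrow0$.
\end{itemize}
\end{thm}

\begin{thm}\label{sharp}
Let $\Omega=\mathbb T^n$ and $\Omega_0=\{0<x_n<\frac12\}$. Each of the following classes contains a field $u$, smooth for $t<1$ and zero for $t\geq1$, for which no generalized solution starts from $\Omega_0$.
\begin{itemize}
\item[(1)] Divergence-free fields which lie in $L^\infty_tL^p_x$ for all $p<\infty$ and in $L^q_tL^\infty_x$ for all $q<2$.
\item[(2)] Fields satisfying \eqref{size}, for any given $1\leq s\leq\infty$ and $1\leq q<\infty$ which violate \eqref{range}.
\end{itemize}
\end{thm}

The characterization of divergence-free fields stated in the abstract follows from Theorem \ref{main} with $(s,q)=(\infty,2)$ and Theorem \ref{sharp}(1). Until Section \ref{sopt} we assume \eqref{range}. Note that it implies $s>k$.

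\section{Trace inequality without density ratio bound}\label{strace}
\begin{lem}\label{trace}
Let $V$ be a $k$-varifold in $\Omega$ with finite mass and $h\in L^2(\|V\|)$. For continuous $f$ and $\delta>0$, with $C=C(n,s,q)$,
\begin{equation}\label{tr}
\int_\Omega f^2\,d\|V\|\leq C\delta\Big(\int_\Omega|h|^2d\|V\|+\big(1+\delta^{-q/2}[f]_s^q\big)\|V\|(\Omega)\Big).
\end{equation}
\end{lem}
\begin{proof}
We claim that for $z\in\Omega$ and $0<R\leq1$,
\begin{equation}\label{trloc}
\int_{B_R(z)}f^2\,d\|V\|\leq C[f]_s^2R^{-2k/s}\int_{B_{3R}(z)}1+R^2|h|^2\,d\|V\| .
\end{equation}
Integrating in $z$, using $R^{-2k/s}\leq R^{4/q-2}$ and taking $R=\min\{1,(\delta/[f]_s^2)^{q/4}\}$ then gives \eqref{tr}.

The claim is trivial for $s=\infty$. For $s<\infty$, by scaling we may assume that $z=0$, $R=1$ and $\int_{B_1}|f|^sd\lambda\leq1$ for all $\lambda\in\M$. We must bound $\int_{B_1}f^2d\|V\|$ by $CE$, where $E:=\int_{B_3}1+|h|^2\,d\|V\|$.

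Put $b=1$ if $k=1$, and fix $b\in(2k/s,2)$ if $k\geq2$. For $x\in B_1$ and $r\leq1$, let $d(y)=(|y-x|^2+r^2)^{1/2}$ and $g(y)=\zeta(y)d(y)^{-b}(y-x)$, where $\zeta\in C^1_c(B_3;[0,1])$ equals $1$ on $B_2$. On $B_3$ we have
\begin{align*}
\nabla g\cdot S&\geq\zeta\big((k-b)d^{-b}+br^2d^{-b-2}\big)-C,\\
|h||g|&\leq(k-b)\zeta d^{-b}+C(1+|h|^2).
\end{align*}
The second line uses $|g|\leq1$ if $k=1$, and Young's inequality with $b<2$ otherwise. The first variation formula therefore gives
\begin{equation}\label{ball}
\|V\|(B_r(x))\leq CEr^b\qquad(x\in B_1,\ r\leq1).
\end{equation}
If $k=1$, this says that $(CE)^{-1}\|V\|\lfloor B_1\in\M$, and the claim follows since $s\geq2$.

Let $k\geq2$. For $0<\varrho\leq1$, let $G_\varrho$ be the set of $x\in B_1$ such that
\[
\int_{\bar B_r(x)}|h|^2d\|V\|\leq\varrho^{-2}\|V\|(\bar B_r(x))\quad\text{for all }r\leq\varrho .
\]
By the Besicovitch covering theorem, $\|V\|(B_1\setminus G_\varrho)\leq CE\varrho^2$. For $x\in G_\varrho$ and $r\leq\varrho$ we have $\|\delta V\|(\bar B_r(x))\leq\varrho^{-1}\|V\|(\bar B_r(x))$. Hence $e^{r/\varrho}r^{-k}\|V\|(\bar B_r(x))$ is non-decreasing for $r<\varrho$ \cite[5.1(3)]{Al}. Together with \eqref{ball}, this gives $\|V\|(B_r(x))\leq CE\varrho^{b-k}r^k$ for $x\in G_\varrho$ and all $r\leq1$. Thus $(CE\varrho^{b-k})^{-1}\|V\|\lfloor G_\varrho\in\M$. For $\tau\geq1$, Chebyshev's inequality with $\varrho=\tau^{-s/k}$ yields
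\[
\|V\|(B_1\cap\{|f|>\tau\})\leq CE(\varrho^2+\varrho^{b-k}\tau^{-s})\leq CE\tau^{-sb/k}.
\]
Since $sb/k>2$, integration against $\tau\,d\tau$ proves the claim.
\end{proof}

Consider a Brakke flow and a function $f(x,t)$ which is continuous in $x$. Integrating \eqref{tr} in time with $\delta=(\int_0^T[f]_s^q\,dt)^{2/q}$, we obtain
\begin{equation}\label{trt}
\int_0^T\!\!\int_\Omega f^2d\mu\leq C(1+T)\,\mathcal E(T)\Big(\int_0^T[f(\cdot,t)]_s^q\,dt\Big)^{2/q}.
\end{equation}
The next lemma will give uniform integrability.

\begin{lem}\label{tail}
If $[f]_s<\infty$ and $B$ is bounded, then $[f\chi_{B\cap\{|f|>N\}}]_s\to0$ as $N\to\infty$.
\end{lem}
\begin{proof}
We may assume that $s<\infty$ and that $B$ is a unit ball. Suppose that the conclusion fails. Then for some $c>0$ and each $N$ there is $\lambda=a\,dx\in\M$, concentrated on $B\cap\{|f|>N\}$, with $\int|f|^sd\lambda\geq c$. By truncation we may take $a$ bounded. For every ball of radius $r$,
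\[
r^{-k}\lambda(B_r(x))\leq\min\{1,\ C\|a\|_\infty r,\ N^{-s}[f]_s^sr^{-k}\}.
\]
We can therefore choose inductively such measures $\lambda_i$ and radii $r_i\downarrow0$ so that $r^{-k}\lambda_i(B_r(x))\leq2^{-i}$ unless $r_{i+1}<r\leq r_i$. Then $\frac12\sum_{i\geq1}\lambda_i\in\M$, and the integral of $|f|^s$ against it is infinite. This is a contradiction.
\end{proof}

\section{Rate of change of area}\label{srate}
In this section $\{V_t\}$ is a measurable family which satisfies Definition \ref{bf}(a), with $\mu_t(\Omega)$ locally bounded in $t$ and $h\in L^2_{loc}(\mu)$. Let $v=v^\perp\in L^2_{loc}(\mu)$, and suppose that
\begin{equation}\label{sigma}
\sigma:=\partial_t\mu+\dv(v\mu)\quad\text{is a signed Radon measure on }\Omega\times(0,\infty).
\end{equation}
These are the $L^2$-flows of \cite{MR1}. No relation between $v$ and $h$ is assumed. Cutting off in time, we find a set $J\subset(0,\infty)$ of full measure such that
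\begin{equation}\label{slice}
\mu_t(\phi)\Big|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega\partial_t\phi+v\cdot\nabla\phi\,d\mu+\int_{\Omega\times(t_1,t_2)}\phi\,d\sigma
\end{equation}
for all $t_1<t_2$ in $J$ and all $\phi\in C^1_c(\Omega\times[0,\infty))$.

\begin{thm}\label{rate}
The absolutely continuous part of $\sigma$ with respect to $\mu$ is $-h\cdot v\,\mu$.
\end{thm}

The idea is as follows. At a typical point, the weighted area in a ball of radius $r$ is an integer multiple of a fixed constant times $r^k$, up to an error $O(r^{k+2})$. A wrong rate of change, acting for a time $Lr^2$ with $L$ large, would exceed this error.

\begin{proof}
\emph{Step 1: choice of a point.} Let $\gamma=d\sigma/d\mu$. By (V2) and Lusin's theorem, $\mu$ almost all of space-time is covered by countably many compact sets $K\subset\Omega\times J$ of the following kind. The singular part of $\sigma$ vanishes on $K$, and $h,v,\gamma$ are continuous on $K$. There are $\theta\in\mathbb N$ and $\Lambda<\infty$ such that, for all $(x,t)\in K$, the varifold $V_t$ is as in Definition \ref{bf}(a), has an approximate tangent plane of multiplicity $\theta$ at $x$, and satisfies
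\begin{equation}\label{unif}
\int_{B_r(x)}1+|h|^2+r^{-4}|(y-x)\cdot\nu(x,t)|^2\,d\mu_t(y)\leq\Lambda r^k\qquad(r\leq1).
\end{equation}
Integrality allows us to take the same $\theta$ at all points of $K$.

Fix $K$, and let $\lambda$ be the restriction of $(1+|h|^2+|v|^2)\mu+|\sigma|$ to the complement of $K$. Write $Q_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$. Then $\lambda(Q_r(x,t))=o(r^{k+2})$ at $\mu$ a.e.\ point of $K$. To see this, let $A\subset K$ be the set where $\limsup r^{-k-2}\lambda(Q_r)>\e$. Since $\lambda(K)=0$, the $5r$-covering lemma for the parabolic metric covers $A$ by cylinders with $\sum r_i^{k+2}$ arbitrarily small. Integrating in time, almost every time slice of $A$ is $\HH^k$ null, so $\mu(A)=0$.

Fix such a point of $K$. We take it as the origin of space-time, with tangent plane $P$, and denote by $h_0,v_0,\gamma_0$ the values there. By \eqref{unif}, $\mu(Q_r\cap K)\leq Cr^{k+2}$. Hence $\mu(Q_r)=O(r^{k+2})$ and
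\begin{equation}\label{leb}
\int_{Q_r}|h-h_0|^2+|v-v_0|^2\,d\mu+|\sigma-\gamma_0\mu|(Q_r)=o(r^{k+2}).
\end{equation}
We prove that $\gamma_0+h_0\cdot v_0=0$. Below $r$ is small.

\emph{Step 2: estimates at a fixed time.} Put $\alpha_r:=1-\nu_n^2+r^{-2}x_n^2$. Test the first variation with $\zeta^2x_ne_n$, where $\zeta$ is a cut-off between $B_{4r}$ and $B_{5r}$. For $t=0$ and for a.e.\ $t$ this gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\int_{B_{4r}}\alpha_r\,d\mu_t\leq C\int_{B_{5r}}r^{-2}x_n^2+r^2|h|^2\,d\mu_t .
\end{equation}
For $t=0$ the right side is at most $Cr^{k+2}$, by \eqref{unif}. So
\begin{equation}\label{zero}
\int_{B_{4r}}|h|\sqrt{\alpha_r}+r^{-1}\alpha_r\,d\mu_0\leq Cr^{k+1}.
\end{equation}
Fix a smooth non-increasing function $\eta$ with $\eta=1$ on $[0,2]$ and $\eta=0$ on $[3,\infty)$. Set $\eta_z(x)=\eta(|x-z|/r)$ and $c_0=\theta\int_P\eta(|x|)\,d\HH^k$. For $|z|\leq r$ we have
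\begin{equation}\label{normal}
|\nu\cdot\nabla\eta_z|\leq C\big(r^{-1}\sqrt{\alpha_r}+r^{-2}|z_n|\big)\chi_{B_{4r}} .
\end{equation}
We claim that, with $C=C(n,\Lambda)$,
\begin{equation}\label{area}
|\mu_0(\eta_0)-c_0r^k|\leq Cr^{k+2},\qquad \mu_0(\eta_z)\leq c_0r^k+Cr^{k+2}\quad(|z|\leq r).
\end{equation}
Test the first variation with $\eta_0x$, and with $\eta_za$ for a unit vector $a\in P$. Since $h=h^\perp$,
\begin{align*}
\frac d{dr}\big(r^{-k}\mu_0(\eta_0)\big)&=r^{-k-1}\int(\nu\cdot x)\,(\eta_0h-\nabla\eta_0)\cdot\nu\,d\mu_0,\\
a\cdot\nabla_z\,\mu_0(\eta_z)&=\int(\nu\cdot a)\,(\eta_zh-\nabla\eta_z)\cdot\nu\,d\mu_0 .
\end{align*}
On $B_{4r}$ we have $|\nu\cdot x|\leq Cr\sqrt{\alpha_r}$ and $|\nu\cdot a|\leq\sqrt{\alpha_r}$. By \eqref{zero} and \eqref{normal}, the first derivative is at most $Cr$ in modulus. Since $r^{-k}\mu_0(\eta_0)\to c_0$ as $r\downarrow0$, the first part of \eqref{area} follows. For $z\in P$ the second derivative is at most $Cr^{k+1}$ in modulus, which gives the second part for such $z$. For general $z$, let $x',z'$ be the projections of $x,z$ to $P$. As $\eta$ is non-increasing and $\tau\mapsto\eta(\sqrt\tau)$ is Lipschitz,
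\[
\eta_z(x)\leq\eta(|x'-z'|/r)\leq\eta_{z'}(x)+Cr^{-2}x_n^2 .
\]
Integrating over $B_{4r}$ completes the proof of \eqref{area}. The same argument applies at any point of $K$, so
\begin{equation}\label{area2}
\mu_\tau(\eta_y)\geq c_0r^k-Cr^{k+2}\qquad\text{for all }(y,\tau)\in K .
\end{equation}

\emph{Step 3: nearby times.} Fix $L\geq1$ and let $I=(-Lr^2,Lr^2)$. Constants $C_L$ may depend on $L$, while $C$ and $c$ do not. Take $\phi=(\zeta x_n)^2$ in \eqref{slice}, with $\zeta$ a cut-off between $B_{5r}$ and $B_{6r}$. Then $|\nabla\phi|\leq C\sqrt\phi$ and $\phi\leq36r^2$. By \eqref{unif}, \eqref{leb} and the Cauchy--Schwarz inequality, the finite number $M=\sup_{t\in I\cap J}\mu_t(\phi)$ satisfies
\[
M\leq C_Lr^{k+4}+C_L(r^2M)^{1/2}(r^{k+2})^{1/2}.
\]
Thus $M\leq C_Lr^{k+4}$, and \eqref{cacc} and \eqref{leb} give
\begin{equation}\label{tilt}
\int_{B_{4r}\times I}\alpha_r\,d\mu\leq C_Lr^{k+4}.
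\end{equation}
Next take for $\phi$ a cut-off between $B_{r/4}$ and $B_{r/2}$. Then \eqref{slice} gives $|\mu_t(\phi)-\mu_0(\phi)|\leq C_Lr^{k+1}$. Hence, for small $r$,
\begin{equation}\label{lower}
\mu_t(B_{r/2})\geq cr^k\qquad(t\in I\cap J).
\end{equation}
Let $I'$ be either of the intervals $\pm(\frac12Lr^2,Lr^2)$. By \eqref{lower} and Step 1, the set $K\cap(B_{r/2}\times I')$ has $\mu$ measure at least $\frac c4r^{k+2}$ for small $r$. By \eqref{tilt} it contains a point $(y,\tau)$ with $|y_n|\leq C_Lr^2$.

\emph{Step 4: conclusion.} Let $z(t)=y+(t-\tau)v_0$ and $\phi(x,t)=\eta_{z(t)}(x)$. For $t\in I$ and small $r$ we have $|z(t)|\leq r$ and $|z_n(t)|\leq C_Lr^2$. Since $Sv=0$,
\[
\partial_t\phi+v\cdot\nabla\phi=(v-v_0)\cdot\nabla\phi=\big((v-v_0)\cdot\nu\big)(\nu\cdot\nabla\phi)-v_0\cdot S\nabla\phi .
\]
By \eqref{normal} and \eqref{tilt}, $\int_I\int|\nu\cdot\nabla\phi|^2d\mu\leq C_Lr^{k+2}$. So by \eqref{leb} the first term on the right has $L^1(\mu)$ norm $o(r^{k+2})$ over $I$. The $\mu_t$ integral of the second term is $-\delta V_t(\phi v_0)=\int\phi\,h\cdot v_0\,d\mu_t$. Now \eqref{slice} and \eqref{leb} give
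\[
\mu_\tau(\eta_y)-\mu_0(\eta_{z(0)})=(\gamma_0+h_0\cdot v_0)\int_0^\tau\mu_t(\phi)\,dt+o(r^{k+2}).
\]
By \eqref{area} and \eqref{area2}, the left side is at least $-Cr^{k+2}$, with $C$ independent of $L$. The integral on the right has the sign of $\tau$, and by \eqref{lower} its modulus is at least $\frac c2Lr^{k+2}$. Both signs of $\tau$ are available. Letting $r\downarrow0$, we obtain $|\gamma_0+h_0\cdot v_0|\leq C/L$, and $L$ is arbitrary.
\end{proof}

We also need the following observation from \cite{MR1,ST,Ts}.

\begin{lem}\label{transport}
Let $\varphi\in BV_{loc}(\Omega\times(0,\infty);\{0,1\})$, and suppose that its space-time derivative satisfies $|D\varphi|\ll\mu$. Then $\partial_t\varphi+v\cdot\nabla\varphi=0$.
\end{lem}
\begin{proof}
Use Euclidean dilations of $\R^{n+1}$, normalizing measures by $r^{-n}$. By De Giorgi's structure theorem and differentiation of measures, at $|D\varphi|$ a.e.\ point $X$ the blow-ups of $(v,1)\mu$ converge to $a\,(v(X),1)\HH^n\lfloor\Pi$. Here $\Pi$ is the tangent hyperplane of $\partial^*\{\varphi=1\}$, and $a=\frac{d\mu}{d|D\varphi|}(X)>0$. Also $|\sigma|(B^{n+1}_r(X))=O(r^n)$ at $|D\varphi|$ a.e.\ $X$, so the limit is divergence-free. Hence $(v(X),1)\in\Pi$.
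\end{proof}

\section{Limits of flows with weakly convergent forcing}\label{slimit}
\begin{thm}\label{closure}
Let $\{V^j_t\}$ be Brakke flows with forcing $w_j$. Suppose that, for all $T$, $\sup_j\mathcal E_j(T)<\infty$ and
\begin{equation}\label{ui}
\lim_{N\to\infty}\limsup_{j\to\infty}\int_0^T\!\!\int_{B_T}(|w_j|-N)_+^2\,d\mu^j=0 .
\end{equation}
Then there are a subsequence and a Brakke flow $\{V_t\}$ with forcing $w$ such that $\mu^j_t\to\mu_t$ for all $t\geq0$, and
\begin{equation}\label{weak}
h_j\mu^j\to h\mu,\qquad w_j\mu^j\to w\mu,\qquad w_j^\perp\mu^j\to w^\perp\mu .
\end{equation}
For a.e.\ $t$, the sequence $H_j(t):=\int|h_j|^2d\mu^j_t$ has a bounded subsequence, and $V^j_t\to V_t$ along every such subsequence.
\end{thm}
\begin{proof}
For $0\leq\phi\in C^1_c(\Omega)$, the function $\mu^j_t(\phi)-\int_0^t\int|\nabla\phi-\phi h_j||v_j|\,d\mu^j$ is non-increasing in $t$. So $t\mapsto\mu^j_t(\phi)$ has uniformly bounded variation on $[0,T]$. Helly's theorem and a diagonal argument give $\mu^j_t\to\mu_t$ for all $t$.

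By Fatou's lemma, $\liminf_jH_j(t)<\infty$ for a.e.\ $t$. Along a subsequence with $H_j(t)$ bounded, every varifold limit of $V^j_t$ is integral by (V1). It is therefore determined by its weight $\mu_t$, and we call it $V_t$. For the remaining $t$, let $V_t$ be any varifold with weight $\mu_t$. For a test function $\psi(x,S)$ and each $N$, we have $(V^j_t(\psi)-V_t(\psi))\chi_{\{H_j\leq N\}}(t)\to0$ for a.e.\ $t$. Moreover
\begin{equation}\label{badt}
\mathcal L^1(\{t<T:H_j(t)>N\})\leq\mathcal E_j(T)/N .
\end{equation}
Hence $V^j_t\,dt\to V_t\,dt$. Now (V5) and the convergence of first variations give \eqref{weak} and Definition \ref{bf}(a), (b), along a further subsequence.

It remains to prove \eqref{brakke}. We may assume that $|w_j|^2\mu^j\to\omega$ on $\Omega\times[0,\infty)$. By \eqref{ui}, $\omega$ is locally bounded by $2N^2\mu$ plus a measure whose mass tends to $0$ as $N\to\infty$. Thus $\omega\ll\mu$. We use $-h_j\cdot v_j\leq|w_j|^2$ in \eqref{brakke} and pass to the limit. As $\mu$ charges no time slice, we get
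\begin{equation}\label{crude}
\mu_t(\phi)\Big|_{t=t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int_\Omega\partial_t\phi+v\cdot\nabla\phi\,d\mu+\int_{\Omega\times(t_1,t_2)}\phi\,d\omega
\end{equation}
for all $0\leq t_1<t_2$ and $\phi\geq0$, where $v=h+w^\perp$. In particular, the distribution $\sigma$ in \eqref{sigma} satisfies $\sigma\leq\omega$. So it is a Radon measure whose singular part with respect to $\mu$ is non-positive. Theorem \ref{rate} gives
\[
\sigma\leq-h\cdot v\,\mu .
\]
By \eqref{slice}, this is \eqref{brakke} for times in $J$. Given arbitrary $t_1<t_2$, choose $t_1<t_1'<t_2'<t_2$ with $t_1',t_2'\in J$. Use \eqref{crude} on $[t_1,t_1']$ and $[t_2',t_2]$, and let $t_1'\downarrow t_1$ and $t_2'\uparrow t_2$.
\end{proof}

\section{Convergence of normal traces}\label{snormal}
In this section time is fixed. The Gauss--Green formula for the enclosed set cannot identify the forcing on sheets of higher multiplicity, because the contributions of adjacent sheets cancel. We apply it to each sheet separately.

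\begin{pro}\label{ntr}
Let $V_j\to V$ be integral varifolds in $\Omega$ with $\int1+|h_j|^2\,d\|V_j\|$ bounded. Let $u_j$ be $C^1$ fields with $[u_j]_s$ bounded, such that $u_j\to u$ and $\dv u_j\to\dv u$ in $L^1_{loc}$. Then $u$ has a normal trace $g$ on $V$, and $u_j^\perp\|V_j\|\to g\|V\|$.
\end{pro}
\begin{proof}
By Lemma \ref{trace} and (V5), any subsequence has a further subsequence along which
\[
u_j^\perp\|V_j\|\to g\|V\|,\qquad(|h_j|+|u_j|^2)\|V_j\|\to\omega,
\]
with a normal field $g\in L^2(\|V\|)$ and a Radon measure $\omega$. Since normal traces are unique, it suffices to fix a bounded open set $D$ with $C^1$ boundary and to show that $g\cdot\nu_D={\rm Tr}_Du$ at $\|V\|$ a.e.\ point of $\partial D$.

Put $\Gamma_j(B)=\sup_{\lambda\in\M}\int_B|u_j|^2d\lambda$ and $\Gamma(B)=\liminf_j\Gamma_j(B)$. We first claim that
\begin{equation}\label{Gam}
\Gamma(B_r(x))=O(r^k)\quad\text{for $\HH^k$ a.e.\ }x\in\partial D .
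\end{equation}
Take finitely many $x_i\in\partial D$ and $r_i\leq1$ such that the balls $B_{2r_i}(x_i)$ are disjoint, and take $\lambda_i\in\M$ concentrated on $B_{r_i}(x_i)$. A ball $B_\varrho(y)$ meets at most one $B_{r_i}(x_i)$ with $r_i\geq\varrho$. Any other $B_{r_i}(x_i)$ which it meets lies in $B_{3\varrho}(y)$, and $\lambda_i(\R^n)\leq r_i^k\leq C\HH^k(\partial D\cap B_{r_i}(x_i))$. Thus $\sum_i\lambda_i(B_\varrho(y))\leq C\varrho^k$ with $C=C(D)$. It follows that $\sum_i\Gamma_j(B_{r_i}(x_i))\leq C[u_j]_2^2$, and so $\sum_i\Gamma(B_{r_i}(x_i))\leq C$. By the $5r$-covering lemma, the set of $x\in\partial D$ with $\Gamma(B_r(x))>Mr^k$ for some $r\leq1$ has $\HH^k$ measure at most $C/M$. This proves \eqref{Gam}.

At $\|V\|$ a.e.\ $x\in\partial D$ we have \eqref{Gam} and the following standard properties. The varifold $V$ has approximate tangent plane $T_x\partial D$, with some multiplicity $\theta\in\mathbb N$. The point $x$ is a Lebesgue point of $g$ and of ${\rm Tr}_Du$. Finally, $\omega(B_r(x))=O(r^k)$ and $\int_{B_r(x)}|\dv u|\,dy=o(r^k)$. Fix such a point, and choose coordinates with $x=0$ and $\nu_D(0)=e_n$. Fix also $\phi\in C^1_c(B_1)$ with $\int_P\phi\,d\HH^k=1$.

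Let $r_i\downarrow0$. Let $\hat V_i$ and $\hat D_i$ be the dilations of $V_{j(i)}$ and $D$ by $1/r_i$, and put $\hat u_i(y)=u_{j(i)}(r_iy)$. We choose $j(i)$ sufficiently large among the infinitely many $j$ with $\Gamma_j(B_{r_i})\leq\Gamma(B_{r_i})+r_i^k$. The properties above and \eqref{gauss} then give, for some $M<\infty$,
\begin{gather}
\hat V_i\to\theta|P|,\qquad\|\delta\hat V_i\|\to0,\qquad\int_{B_1}|\dv\hat u_i|\,dy\to0,\label{b1}\\
\int_{B_1}|\hat u_i|^2d\|\hat V_i\|\leq M,\qquad\int_{B_1}|\hat u_i|^2d\lambda\leq M\quad(\lambda\in\M),\label{b2}\\
\int\phi\,\hat u_i^\perp\cdot e_n\,d\|\hat V_i\|\to\theta\,g(0)\cdot e_n,\qquad\int_{\hat D_i}\dv(\phi\hat u_i)\,dy\to{\rm Tr}_Du(0).\label{b3}
\end{gather}
Let $G_{i,l}$ be the graphs from (V3), let $E_{i,l}$ be their subgraphs, and choose all normals with $\nu_n\geq0$. In $B_1$, both $E_{i,l}$ and $\hat D_i$ converge in measure to $\{x_n<0\}$. By \eqref{b1} and \eqref{b2}, $\dv(\phi\hat u_i)$ is the sum of a sequence bounded in $L^2(B_1)$ and a sequence tending to $0$ in $L^1(B_1)$. So for each $l$,
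\begin{equation}\label{b4}
\int_{G_{i,l}}\phi\,\hat u_i\cdot\nu\,d\HH^k=\int_{E_{i,l}}\dv(\phi\hat u_i)\,dy\to{\rm Tr}_Du(0).
\end{equation}
By \eqref{b2}, $\hat u_i$ is bounded in $L^2$ on $\hat V_i$ and on the graphs, inside $B_1$. We also have $\int_{B_1}(1-\nu_n)^2d\|\hat V_i\|\to0$. The Cauchy--Schwarz inequality and (V3) therefore give
\[
\int\phi\,\hat u_i^\perp\cdot e_n\,d\|\hat V_i\|=\int\phi\,\hat u_i\cdot\nu\,d\|\hat V_i\|+o(1)=\sum_{l=1}^\theta\int_{G_{i,l}}\phi\,\hat u_i\cdot\nu\,d\HH^k+o(1).
\]
By \eqref{b3} and \eqref{b4}, $\theta\,g(0)\cdot e_n=\theta\,{\rm Tr}_Du(0)$.
\end{proof}

\section{Proof of the main theorem}\label{sproof}
\subsection{Approximate flows and their limit}
Let $\psi_j$ be a standard mollifier in $x$ at scale $1/j$. Let $\zeta_j\in C^\infty_c(\R^n;[0,1])$ equal $1$ on $B_j$; on the torus take $\zeta_j=1$. Mollifying $\bar u_j=\chi_{[0,j]}(t)\,\zeta_j\,(u*\psi_j)$ in time, we obtain smooth compactly supported fields $u_j$ such that
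\[
\e_j(t):=\|u_j(\cdot,t)-\bar u_j(\cdot,t)\|_{C^1(\Omega)}\quad\text{satisfies}\quad\|\e_j\|_{L^q(0,\infty)}\leq2^{-j}.
\]
Then $\e_j\to0$ a.e., and
\[
[u_j]_s\leq[u]_s+\e_j\leq m:=[u]_s+\sum_i\e_i\in L^q_{loc}([0,\infty)).
\]
We may assume that $\Omega_0$ has positive perimeter. Choose bounded open sets $\Omega^j_0$ with $C^1$ boundary which converge to $\Omega_0$ in $L^1$ and in perimeter. If $\Omega_0$ is itself such a set, take $\Omega_0^j=\Omega_0$.

We apply the existence theorem of \cite{TT}, whose proof does not use connectedness of the initial domain. It gives generalized solutions $(\{V^j_t\},u_j,\varphi^j)$ for the fields $u_j$, starting from $\Omega^j_0$. They have the parity property in Theorem \ref{main}(2). For each $j$, their density ratios are bounded on finite time intervals.

Letting $\phi\uparrow1$ in \eqref{brakke} gives
\[
\mu^j_t(\Omega)+\frac12\int_0^t\!\!\int|h_j|^2d\mu^j\leq\mu^j_0(\Omega)+\frac12\int_0^t\!\!\int|u_j|^2d\mu^j .
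\]
We apply \eqref{tr} with $C\delta=\frac12$ and then Gronwall's lemma. This yields the estimate in Theorem \ref{main}(1) for $V^j_t$ and $u_j$. Using \eqref{tr} again, we get $\sup_j\mathcal E_j(T)<\infty$.

Let $f_N=|u|\chi_{B_{T+1}\cap\{|u|>N\}}$, where $B_{T+1}$ is omitted on the torus. On $B_T$ we have $(|u_j|-N)_+\leq\e_j+f_N*\psi_j$. Lemma \ref{tail} and dominated convergence show that $\int_0^T[f_N]_s^q\,dt\to0$. So \eqref{trt} gives \eqref{ui}. Theorem \ref{closure} now provides a Brakke flow $\{V_t\}$ with forcing $w$ and $\mu_0=\|\nabla\chi_{\Omega_0}\|$. Property (1) follows by lower semicontinuity.

\subsection{Identification of the forcing}
Fix $\xi\in\R^n$, $c\in\mathbb Q$ and a ball $B$ with rational center and radius. Let $A$ be the set of $t$ such that $\xi\cdot u(\cdot,t)\leq c$ a.e.\ in $B$. For $0\leq\phi\in C_c(B\times(0,T))$ and large $j$,
\[
\int\chi_A(t)\,\phi\,(\xi\cdot u_j-c)\,d\mu^j\leq C\int_0^T\e_j\,dt\to0 .
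\]
We can pass to the limit on the left by \eqref{weak}. Indeed, $\chi_A$ can be approximated in $L^2(0,T)$ by continuous functions, and the resulting error is small uniformly in $j$. Hence $\xi\cdot w\leq c$ at $\mu$ a.e.\ point of $B\times A$. Varying $c$ and $B$ proves Definition \ref{gs}(c).

Suppose now that $\dv u(\cdot,t)\in L^1_{loc}$ for a.e.\ $t$. For a.e.\ $t$, Proposition \ref{ntr} applies along every subsequence on which $H_j(t)$ is bounded. So $u(\cdot,t)$ has a normal trace $g_t$ on $V_t$. For $\phi\in C_c(\Omega;\R^n)$, along every such subsequence,
\[
a_j(t):=\int\phi\cdot u_j^\perp\,d\mu^j_t\to a(t):=\int\phi\cdot g_t\,d\mu_t .
\]
The function $a$ is measurable, being the limit along those $j$ with $H_j(t)\leq1+\liminf_iH_i(t)$. By \eqref{badt}, $a_j\to a$ in measure on $(0,T)$. Since $a_j$ is bounded in $L^2(0,T)$, it converges in $L^1(0,T)$. Comparing with \eqref{weak}, we get $a(t)=\int\phi\cdot w^\perp d\mu_t$ for a.e.\ $t$. A countable dense set of $\phi$ gives Definition \ref{gs}(d).

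\subsection{The function $\varphi$}
We first note that $\partial_t\varphi^j\ll\mu^j$. In \cite[Section 8]{TT}, $\varphi^j$ is the $L^1_{loc}$ limit of $\Phi\circ\varphi_\e$, where $\varphi_\e$ solves an Allen--Cahn equation with potential $W$, and $\Phi'$ is a multiple of $\sqrt{2W}$. It is shown there that $\int_0^T\!\int\e|\partial_t\varphi_\e|^2$ is bounded, and the energy measures converge to a multiple of $\mu^j$. The Cauchy--Schwarz inequality thus gives $|\iint\varphi^j\partial_t\phi|\leq C_{j,T}\|\phi\|_{L^2(\mu^j)}$ for $\phi\in C^1_c(\Omega\times(0,T))$, as required.

Every Brakke flow satisfies \eqref{sigma}, because \eqref{brakke} says that $\sigma\leq-h\cdot v\,\mu$ as a distribution. So Lemma \ref{transport} gives $|\partial_t\varphi^j|\leq|v_j|\mu^j$. With $C_T$ independent of $j$, it follows that for $t_1<t_2\leq T$ and $\phi$ as above,
\[
\|\varphi^j(\cdot,t_2)-\varphi^j(\cdot,t_1)\|_{L^1}\leq C_T\sqrt{t_2-t_1},\qquad\Big|\iint\varphi^j\partial_t\phi\Big|\leq C_T\|\phi\|_{L^2(\mu^j)} .
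\]
Recall that $\|\nabla\varphi^j(\cdot,t)\|\leq\mu^j_t$. By compactness in $BV$ and the Arzel\`a--Ascoli theorem, a subsequence satisfies $\varphi^j(\cdot,t)\to\varphi(\cdot,t)$ in $L^1_{loc}$ for all $t$. These three inequalities pass to the limit. They give Definition \ref{gs}(b), the regularity of $\varphi$ in (2), and $|D\varphi|\ll\mu$. Lemma \ref{transport} gives $\partial_t\varphi+v\cdot\nabla\varphi=0$. The parity statement follows from (V4), applied along a subsequence with $H_j(t)$ bounded.

\subsection{Density ratios}
Assume the additional hypotheses of Theorem \ref{main}. We follow the scheme of \cite[Section 4]{TT}. Let
\[
D_j(t)=\sup_{x,\,r\leq1}r^{-k}\mu^j_t(B_r(x)),\qquad\rho_{(y,\tau)}(x,t)=\frac{e^{-|x-y|^2/4(\tau-t)}}{(4\pi(\tau-t))^{k/2}} .
\]
Use $\rho=\rho_{(y,\tau)}$ in \eqref{brakke}, working with periodic extensions on the torus; the Gaussian decay permits this. Huisken's identity \cite{Hk} shows that the rate of change of $\mu^j_t(\rho)$ is at most
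\[
\int-\rho\Big|h_j-\frac{(\nabla\rho)^\perp}\rho\Big|^2-\rho\Big(h_j-\frac{(\nabla\rho)^\perp}\rho\Big)\cdot u_j\,d\mu^j_t\leq\frac14\int\rho|u_j|^2d\mu^j_t .
\]
By H\"older's inequality and Definition \ref{norm}, $\int_{B_r(x)}|u_j|^2d\mu^j_t\leq CD_j(t)\,r^{k-2k/s}m(t)^2$ for $r\leq2$. We sum this over a lattice of balls of radius $\sqrt{\tau-t}$. For $t_0\leq t\leq t_0+1$ and $r\leq1$ we obtain
\begin{equation}\label{mono}
\mu^j_{t'}\big(\rho_{(y,t+r^2)}\big)\Big|_{t'=t_0}^t\leq C\sup_{[t_0,t]}D_j\int_{t_0}^t(t-t')^{-k/s}m(t')^2\,dt' .
\end{equation}
The last integral tends to $0$ with $t-t_0$, uniformly for $t\leq T$. For $s=\infty$ this holds because $m\in L^2_{loc}$. Otherwise it follows from H\"older's inequality and $\frac ks+\frac2q<1$. So \eqref{mono} gives
\[
\sup_{[t_0,t]}D_j\leq CD_j(t_0)+\tfrac12\sup_{[t_0,t]}D_j
\]
on intervals of a length independent of $j$. The supremum is finite, and $D_j(0)$ does not depend on $j$. Iterating, we get $D_j\leq C_T$ on $[0,T]$, and this bound passes to $\mu_t$.

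Let $s'$ be the exponent dual to $s$. For $\phi\in C_c(B_1(x)\times(0,T);\R^n)$ we now have
\[
\Big|\int\phi\cdot u_j\,d\mu^j\Big|\leq C_T\int_0^T([u]_s+\e_j)\,\|\phi\|_{L^{s'}(\mu^j_t)}\,dt .
\]
Letting $j\to\infty$ and using duality proves the rest of (3).

Since $\partial\Omega_0$ is compact and $C^1$, we have $\sup_y\mu_0(\rho_{(y,\tau)}(\cdot,0))\to1$ as $\tau\downarrow0$. By \eqref{mono} there is $T_1>0$ such that $\mu_t(\rho_{(y,t+r^2)})\leq\frac32$ for all $y$ and all $t,r^2<T_1$. Letting $r\downarrow0$, the density of $V_t$ is at most $\frac32$ a.e., hence equal to $1$, for a.e.\ $t<T_1$. By parity, $\mu_t=\|\nabla\varphi(\cdot,t)\|$. This proves (4) and completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Theorem \ref{reg}]
If $s=\infty$, replace it by a large finite exponent. The partial regularity theorem of Kasai and Tonegawa \cite{KT} applies to any unit density Brakke flow with bounded density ratios whose forcing lies in $L^q_tL^s(\mu_t)$, with $s\geq2$ and $1-\frac ks-\frac2q>0$. By Theorem \ref{main}(3) these hypotheses hold locally, which gives (1). Statement (2) is derived from \cite{KT} in the last proposition of \cite[Section 8]{TT}. That derivation uses only the same hypotheses on $[0,T_1)$, the $C^1$ regularity of $\partial\Omega_0$, Definition \ref{gs}(a), (b), and $\mu_t=\|\nabla\varphi(\cdot,t)\|$ for a.e.\ $t<T_1$. The forcing enters it only through its $L^q_tL^s(\mu_t)$ norm on unit balls. By Theorem \ref{main}(3), (4) it applies with $w$ in place of $u$.
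\end{proof}

\section{Optimality of the assumptions}\label{sopt}
Let $\Omega$ and $\Omega_0$ be as in Theorem \ref{sharp}. We begin with a standard weak-strong uniqueness argument.

\begin{lem}\label{ws}
Let $u$ be smooth for $t<1$, and let $M_t=\partial\Omega_t$, $0\leq t<1$, be a smooth solution of \eqref{mcf}. If $\HH^k(M_t)$ is unbounded, or if $\int_0^1\int_{M_t}|h|^2\,d\HH^kdt=\infty$, then no generalized solution starts from $\Omega_0$.
\end{lem}
\begin{proof}
Suppose that there is one. By Definition \ref{gs}(c), $w=u$ for $t<1$. Fix $T<1$, and let $d$ be the signed distance to $M_t$. Let $\phi$ be smooth on $\Omega\times[0,T]$, equal to $d^2/2$ near $\{d=0\}$ and positive elsewhere. By \eqref{brakke},
\[
\mu_t(\phi)\leq\int_0^t\!\!\int C\phi+\big(\partial_t\phi+u^\perp\cdot\nabla\phi-S\cdot\nabla^2\phi\big)\,d\mu .
\]
Near $M_t$ we have $\partial_td+u\cdot\nabla d-\Delta d=O(|d|)$ and $\nabla^2d\,\nabla d=0$. So the bracket is at most $-|S\nabla d|^2+C|d||S\nabla d|+Cd^2\leq C\phi$ there. Away from $M_t$ the bound $C\phi$ is trivial. By Gronwall's lemma, $\mu_t$ is supported in $M_t$.

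Thus $\varphi(\cdot,t)$ is locally constant off $M_t$, and continuity in time gives $\varphi(\cdot,t)=\chi_{\Omega_t}$. Hence $\mu_t\geq\HH^k\lfloor M_t$. Testing $\delta V_t$ with fields normal to $M_t$ shows that, for a.e.\ $t$, $h$ is the classical mean curvature of $M_t$. So $\mathcal E(1)=\infty$, a contradiction.
\end{proof}

\subsection{Oscillations in a thin layer}
Fix $0\neq a\in C^\infty_c((1,2))$, and $\beta\in C^\infty_c((-2,2))$ with $\beta=1$ on $[-1,1]$. Let $\ell_j=2^{-j^2}$. On the time interval $I_j=\{2^{-j}<1-t<2^{1-j}\}$, for $j\geq j_0$, put
\begin{gather*}
F(x_1,t)=A_j\ell_j^3\,a(2^j(1-t))\,\Theta(x_1/\ell_j),\qquad f=\partial_1F,\\
\psi=\beta(x_n/\ell_j)\,(\partial_tF-\arctan\partial_1f),\qquad u=\partial_1\psi\,e_n-\partial_n\psi\,e_1 .
\end{gather*}
Set $f=0$ and $u=0$ at all other times. The function $\Theta$ and the numbers $A_j$ are chosen below, with $A_j\ell_j\to0$. The field $u$ is divergence-free and smooth for $t<1$. On $I_j$ it is supported in $\{|x_n|\leq2\ell_j\}$ and satisfies $|u|\leq CA_j$.

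If $j_0$ is large, then $|f|<\ell_j$ and $|\partial_1f|\leq1$ on $I_j$. On the graph $\{x_n=f\}$ we therefore have
\[
u=\Big(\partial_tf-\frac{\partial_1^2f}{1+(\partial_1f)^2}\Big)e_n .
\]
So the boundary $M_t$ of $\Omega_t=\{f<x_n<\frac12\}$ solves \eqref{mcf}, and
\begin{equation}\label{diss}
\int_{I_j}\int_{M_t}|h|^2\,d\HH^kdt\geq c\,2^{-j}A_j^2\int_0^1\Theta'''(x_1/\ell_j)^2\,dx_1 .
\end{equation}

First take $\Theta(y)=\sin2\pi y$ and $A_j=2^{j/2}$. The right side of \eqref{diss} is a positive constant, so Lemma \ref{ws} applies. On $I_j$ we have $\|u\|_{L^p}\leq C2^{j/2}\ell_j^{1/p}$, which is bounded for each $p<\infty$. Also $\int_0^1\|u\|^q_{L^\infty}dt\leq C\sum_j2^{j(q/2-1)}<\infty$ for $q<2$. This proves Theorem \ref{sharp}(1).

Next let $n=2$. Take $0\neq\Theta\in C^\infty_c((0,1))$ and $A_j=2^{j/2}\ell_j^{-1/2}$, and extend $F$ periodically from $0\leq x_1<1$. Again the right side of \eqref{diss} is a positive constant. On $I_j$ the field is supported in a ball of radius $3\ell_j$, so $[u]_s\leq CA_j\ell_j^{1/s}$. This is bounded if $s<2$, which proves Theorem \ref{sharp}(2) for $n=2$ and $s<2$. In all remaining cases of (2) we have $\frac ks+\frac2q>1$.

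\subsection{Repeated folding}
For $\frac ks+\frac2q>1$ we use a horseshoe map at smaller and smaller scales. Choose a smooth $g:\R\to[-\frac14,\frac14]$ which equals $\frac14$ outside $(-\frac1{20},\frac1{20})$, has no critical values other than $\pm\frac14$, and has exactly $2^n$ zeros. Choose a smooth $\kappa\geq0$ with $\kappa=0$ on $[-\frac16,\frac16]$ and $\kappa(\pm\frac14)=1$. Put
\[
\Psi(x)=\big(x_n+\e x_1g'(x_n),\ x_2,\dots,x_{n-1},\ g(x_n)-\e x_1\kappa(g(x_n))\big).
\]
Since $(g')^2+\kappa(g)>0$, the field $(g',-\kappa(g))$ is transversal to the graph of $g$. So for small $\e>0$, $\Psi$ embeds $\bar B_{1/2}$ in $B_1$. Its Jacobian is $\e((g')^2+\kappa(g)+O(\e))>0$. For $|c|<\frac1{10}$, the equation $\Psi_n(x)=c$ is equivalent to $g(x_n)=c$. It thus describes $2^n$ horizontal discs, at heights in $(-\frac1{20},\frac1{20})$.

By the disc theorem \cite[Theorem 8.3.1]{Hi} there is a smooth isotopy $\Phi_\tau$, $0\leq\tau\leq1$, compactly supported in $B_1$, with $\Phi_0={\rm id}$ and $\Phi_1^{-1}=\Psi$ on $\bar B_{1/2}$. We take it stationary near $\tau=0$ and $\tau=1$.

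Let $t_j=1-4^{2-j}$ for $j\geq2$. Starting from $M_0=\partial\Omega_0$, define for $t_j\leq t\leq t_{j+1}$
\[
M_t=2^{-j}\Phi_\tau(2^jM_{t_j})\ \text{ in }B_{2^{-j}},\qquad\tau=\frac{t-t_j}{t_{j+1}-t_j},
\]
and leave $M_t$ fixed elsewhere in the torus. By induction, $M_{t_j}\cap B_{2^{-j}}$ consists of $2^{n(j-2)}$ horizontal discs, at heights less than $2^{-j}/10$ in modulus. Hence $\HH^k(M_{t_j})\geq c2^j\to\infty$.

The images of horizontal planes under $\Phi_\tau$ have uniformly bounded curvature and velocity. For $t_j\leq t\leq t_{j+1}$ we therefore have $|v-h|\leq C2^j$ on $M_t\cap B_{2^{-j}}$, and $|v-h|\leq C2^i$ on $M_t\setminus B_{2^{-i-1}}$ for $i<j$. By a partition of unity, extend $v-h$ to a smooth field $u$ on $\Omega\times[0,1)$ with
\[
|u|\leq C\big(|x|+\sqrt{1-t}\big)^{-1},
\]
where $|x|$ is the distance to $0$ in the torus. Then $M_t$ solves \eqref{mcf}, and on $[t_j,t_{j+1}]$,
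\[
[u]_s\leq C\sum_{i=0}^j2^{i(1-k/s)}\leq Cj\max\{1,2^{j(1-k/s)}\}.
\]
Since $t_{j+1}-t_j=12\cdot4^{-j}$ and $q(1-\frac ks)<2$, condition \eqref{size} holds. Lemma \ref{ws} completes the proof of Theorem \ref{sharp}. \qed

\section{Final remarks}\label{sfinal}
\subsection{Density ratios and uniqueness}
The density ratio bound is part of the definition of a solution in \cite{TT}. As in \cite{LT}, we have left it out of the definition. We do not know whether it holds for $C^1$ initial data when $s<\infty$ and $\frac ks+\frac2q=1$. We also make no claim of uniqueness, which already fails for some fields satisfying \eqref{TTc} \cite[Section 9]{TT}.

\subsection{Weaker notions of solution}
In the example for Theorem \ref{sharp}(1) the area stays bounded, and it is the square integrability of $h$ that fails. The example thus marks the limit of Brakke's formulation. It leaves open whether divergence-free fields in $L^q_tL^p_x$, with $\frac np+\frac2q<1$, admit global flows of finite area in some weaker sense.

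\end{document}
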